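# REALIZING THE NIELSEN NUMBER ON HAKEN AND GEOMETRIC 3-MANIFOLDS: A SHORT PROOF

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang, Wang and Wu proved that an orientation preserving homeomorphism $f$ of a closed orientable 3-manifold, Haken or geometric, is isotopic to one with exactly $N(f)$ fixed points. We give a short proof of their theorem.

The map is put in a normal form on each piece of a torus decomposition, and these forms are joined by linear interpolation. Every lifting to the universal covering then has a connected fixed point set. A single local move, a push along a line, removes each Nielsen class or reduces it to one essential point. Exceptional Seifert fibrations need not be studied, and Sol manifolds need no separate treatment.

## Table of Contents

0. Introduction
1. Local moves and normal maps
2. Maps on $T\times I$
3. Maps on Seifert and hyperbolic pieces
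4. Maps in four of the geometries
5. Proof of the theorem

## §0. Introduction

Let $f$ be a self-map of a compact manifold. The *Nielsen classes* of $f$ are the nonempty projections of the sets $Fix(\tilde f)$, where $\tilde f$ runs over the liftings of $f$ to the universal covering. They partition $Fix(f)$ into finitely many open and closed subsets. The *Nielsen number* $N(f)$ counts the classes of nonzero index. It depends only on the homotopy class of $f$, so no map in that class has fewer than $N(f)$ fixed points. See [J] for these facts.

In dimensions at least 3 the bound is attained within the homotopy class [We]. The Nielsen conjecture for homeomorphisms says that, for a homeomorphism of a closed manifold, it is attained within the isotopy class. Jiang and Guo [JG] proved this for surfaces, and Kelly [Ke] in dimensions at least 5. Our subject is the following theorem of Jiang, Wang and Wu [JWW, Theorem 9.1], for which we know of no earlier proof besides theirs.

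**Theorem 5.2.** *Let $M$ be a closed orientable 3-manifold that is Haken or geometric. Every orientation preserving homeomorphism $f$ of $M$ is isotopic to a homeomorphism with exactly $N(f)$ fixed points.*

The overall plan is that of [JWW]: cut along tori, apply Thurston's classification to the bases of the Seifert pieces, make each Nielsen class connected, and finish locally. Several devices also come from that paper. Our flip points, level curves and normal maps are variants of its flipped pseudo-Anosov points, normal structures and standard maps. The clearing of fibers in Proposition 3.4 is the idea of its Lemma 6.1, and a push along an arc appears at the end of its main proof. No result of [JWW] is assumed here.

The simplifications are as follows. In Section 1 one lemma deals with fixed points, arcs and circles alike, and the realization theorem for surfaces is not used. In Section 2 convexity joins the maps on adjacent pieces. The same lemma covers torus bundles, so no computation on Sol manifolds is needed.

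Section 3 rests on an observation about orientations. After a preliminary isotopy, any lifting with a fixed point in a Seifert piece reverses the orientation of the base. It therefore has a fixed point on every boundary plane that it preserves. Because of this, connectedness of the Nielsen classes follows in Section 5 by walking along a tree. This replaces the finite coverings and the outermost arc argument of [JWW].

Section 4 treats spherical and flat manifolds by their geometry instead of their Seifert fibrations. Spherical manifolds are handled by isometries, and all flat manifolds by one Euler number argument. The case analysis of Sections 3 and 4 of [JWW] is thus avoided. Its results on uniqueness of fibrations are of independent interest and are not reproved.

We quote standard theorems on the isotopy classes of maps of surfaces and 3-manifolds, stating each where it is used. None of them concerns fixed points. One, McCullough's theorem on spherical manifolds, is later than the preprint of [JWW]; it assembles the earlier computations of mapping class groups on which that paper also draws. For background see [Sc1, Ja] and the survey [B+].

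**Notations and Conventions.** All 3-manifolds are connected and orientable. A *map* of a 3-manifold is an orientation preserving homeomorphism; it may be isotoped to a diffeomorphism when convenient. Surfaces and 2-orbifolds may be nonorientable, and their maps may reverse orientation. We write $T$ for the torus, $I=[0,1]$, and $D$ for the unit disc. The empty set counts as connected.

A component of $Fix(f)$ is *isolated* if some neighborhood of it contains no other fixed point. To *remove* it, or *replace* it by a point, is to do so by an isotopy supported in an arbitrarily small neighborhood, leaving no other fixed point there.

On a compact 3-manifold whose boundary is empty or consists of tori, the identity is isotopic to a fixed point free map: flow for a short time along a nowhere zero vector field tangent to the boundary.

## §1. Local moves and normal maps

A *tube* is an embedded copy of $J\times D$, where $J$ is a compact interval. In a tube we write $p=(t,v)$ and $f(p)=(t',v')$.

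**Lemma 1.1.** *Let $C=[a,b]\times\{0\}$, $a\le b$, be an isolated component of $Fix(f)$ in the interior of a tube. Let $h$ be a continuous increasing function, defined near $[a,b]$, whose fixed point set is $[a,b]$. Suppose that near $C$*

$$v'=v\quad\Longrightarrow\quad t'=h(t).\tag{$*$}$$

*(1) If $h(t)-t$ has the same sign on the two sides of $[a,b]$, then $C$ can be removed.*

*(2) Otherwise $C$ can be replaced by the point $(a,0)$, whose index is then, up to sign, the index at $0$ of the planar map $v\mapsto v'(a,v)$.*

*Proof.* Put $\sigma(t)=\pm1$ in case (1), and $\sigma(t)=\pm(t-a)$ in case (2), with the sign chosen so that $\sigma(t)(h(t)-t)\ge0$. Note that $\sigma(h(t))$ and $\sigma(t)$ have the same sign.

Take a small neighborhood $U$ of $C$ on which $(*)$ holds and which contains no other fixed point. Let $\rho\ge0$ be a smooth function of $(t,v)$, positive on $C$ and supported in $f(U)$. For small $\epsilon>0$ the formula

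$$k(t,v)=(t+\epsilon\,\sigma(t)\rho(t,v),\,v)$$

defines a homeomorphism isotopic to the identity. The map $g=k\circ f$ agrees with $f$ outside $U$. A point $p\in U$ is fixed by $g$ exactly when $v'=v$ and

$$(h(t)-t)+\epsilon\,\sigma(h(t))\,\rho(f(p))=0 .$$

The two terms never have opposite signs, so both vanish. Vanishing of the first gives $p\in C$, and vanishing of the second then gives $\sigma(t)=0$. Thus no fixed point is left in case (1), and only $(a,0)$ in case (2).

In case (2), consider $p-g(p)$ near $(a,0)$. Its second component is $v-v'$. Where this vanishes, the first component has the sign of $-\sigma(t)$. We may therefore deform the first component linearly to $-\sigma(t)$, and then the second to $v-v'(a,v)$, without creating a zero other than $(a,0)$. The product formula for degree gives the index. $\square$

Two tubes *abut* if they meet only in an end disc of each, and these discs coincide near a common center. Abutting tubes can be *spliced* into one: shrink them, and apply the transition map between the end discs to the $v$ coordinate of the second tube. This does not affect the conditions $t'=t$ or $v'=v$.

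**Definition 1.2.** (1) An arc or circle of fixed points is *level* if it is the union of the cores of finitely many successively abutting tubes, in each of which $t'=t$ for $v$ near $0$. At an end of the arc on the boundary of the manifold, the end disc is to lie in the boundary.

(2) A fixed point is a *flip point* if it is the origin of local coordinates $(t,y,z)$, with $t\ge0$ at a boundary point, in which

- $yy'<0$ whenever $y\neq0$;
- $t'=h(t)$ whenever $y=0$, where $h$ is increasing and fixes only $0$;
- $zz'<0$ whenever $t=y=0$ and $z\ne0$.

We regard such a chart as a tube with $v=(y,z)$.

**Lemma 1.3.** *Let $C$ be an isolated component of $Fix(f)$ in a closed 3-manifold.*

*(1) If $C$ is a level circle, it can be removed.*

*(2) Suppose $C$ is a flip point, or a level arc whose tubes abut at each end on the tube of a boundary flip point of an invariant submanifold. Then $C$ can be removed or replaced by one fixed point of index $\pm1$.*

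*Proof.* (1) In one of the tubes compose $f$ with $(t,v)\mapsto(t+\delta(t)\rho(v),v)$. Here $\delta\ge0$ is $C^1$-small and is positive exactly on a short open interval, and $\rho\geq 0$ has small support and equals 1 near $0$. This creates no fixed point, and it shortens $C$ to an arc. Splice the tubes along a slightly longer arc. Near the remaining fixed points we have $t'=t+\delta(t)$, so Lemma 1.1(1) applies.

(2) In the tube of a flip point, $v'=v$ forces $y=0$ and hence $t'=h(t)$. So $(*)$ holds there. For an arc, splice all the tubes; then $(*)$ holds with $h(t)=t$ along the arc.

It remains to find the planar index in Lemma 1.1(2), which is computed in the tube of a flip point at $t=0$. For $0\le\mu\le1$, the equation $v=\mu v'$ forces $y=0$ and then $z=0$. Hence $v-v'$ deforms to $v$ without new zeros, and the index is 1. $\square$

**Definition 1.4.** Let $P$ be a compact 3-manifold whose boundary is empty or consists of incompressible tori. A map $f$ of $P$ is *normal* if

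(N1) each component of $Fix(f)$ is a flip point, a level circle, or a properly embedded level arc;

(N2) for each lifting $\tilde f$ to the universal covering, $Fix(\tilde f)$ is connected, and if nonempty it meets every $\tilde f$-invariant boundary plane.

## §2. Maps on $T\times I$

**Theorem 2.1.** ([Wa, Theorem 7.1]) *Two maps of a Haken manifold that are homotopic rel boundary are isotopic rel boundary.* $\square$

For $A\in GL_2(\mathbb Z)$, an *$A$-map* is a homeomorphism $\varphi$ of $\mathbb R^2$ with $\varphi(x+m)=\varphi(x)+Am$ for all $m\in\mathbb Z^2$. These are the liftings of the torus homeomorphisms that induce $A$ on homology. Any two $A$-maps are joined by a path of $A$-maps, since homotopic torus homeomorphisms are isotopic and constants may be added freely.

Call an $A$-map *decreasing* if it has the form $(y,z)\mapsto(\kappa(y),\zeta(y,z))$, where $\kappa$ and every $\zeta(y,\cdot)$ are decreasing. It then has exactly one fixed point: solve first for $y$ and then for $z$.

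If 1 is an eigenvalue of $A$, the affine map $Ax+b$ has no fixed point on the torus for any $b\notin(A-\mathrm{Id})\mathbb R^2+\mathbb Z^2$, and such $b$ exist.

**Definition 2.2.** An orientation preserving homeomorphism of a torus, inducing $A$ on homology, is *straight* if either

(1) 1 is an eigenvalue of $A$, and there is no fixed point; or

(2) 1 is not an eigenvalue of $A$, and for some identification of the torus with $\mathbb R^2/\mathbb Z^2$ the liftings are affine or decreasing.

A map of a 3-manifold is *straight on the boundary* if it is straight on every boundary torus that it preserves.

**Lemma 2.3.** *A map $f$ of $T\times I$ that is straight on the boundary is isotopic rel boundary to a normal map.*

*Proof.* Choose the product structure so that the identifications in Definition 2.2(2), if there are any, agree on the two ends up to a linear change of coordinates. A lifting of $f$ to $\mathbb R^2\times I$ restricts on the ends to two $A$-maps $\varphi_0,\varphi_1$.

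Join them by any path $\varphi_s$ of $A$-maps. The formula $(x,s)\mapsto(\varphi_s(x),s)$, or $(x,s)\mapsto(\varphi_s(x),1-s)$ if $f$ exchanges the ends, defines a map of $T\times I$. It is homotopic to $f$ rel boundary along straight lines, hence isotopic to $f$ rel boundary. We now choose the path.

CASE 1. *The ends are exchanged.* Then $\det A=-1$, no boundary plane is invariant, and fixed points occur only at $s=\frac12$. Take $\varphi_s(x)=Ax+b$ for $s$ near $\frac12$. If 1 is an eigenvalue, choose $b$ so that there is no fixed point. Otherwise each lifting has exactly one fixed point. It is a flip point, with $t$ and $y$ along the eigenlines of the positive and negative eigenvalues, and $z=s-\frac12$.

CASE 2. *The ends are preserved and 1 is an eigenvalue.* There is no fixed point on the ends. Take any path, and isotope the resulting map to $(x,s)\mapsto(\varphi_s(x),s^2)$, which has no fixed point at all.

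CASE 3. *The ends are preserved and 1 is not an eigenvalue.* Go linearly from $\varphi_0$ to $A$, and then linearly from $A$ to $\varphi_1$. The affine $A$-maps form a convex set that contains $A$ and is closed under adding constants. So do the decreasing $A$-maps in a given basis, if there are any.

Hence every $\varphi_s$ is an $A$-map, and for each $m\in\mathbb Z^2$ the map $\varphi_s+m$ has exactly one fixed point $x(s)$, depending continuously on $s$. The fixed point set of each lifting is thus one arc joining the two boundary planes. It is level, with coordinates $t=s$ and $v=x-x(s)$. $\square$

## §3. Maps on Seifert and hyperbolic pieces

A fiber preserving map $f$ of a Seifert manifold induces a map $\bar f$ of the base orbifold, and every isotopy of $\bar f$ through orbifold maps lifts to an isotopy of $f$. The singular points of the base are cone points, since our manifolds are orientable.

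**Theorem 3.1.** *Let $P$ be a compact Seifert manifold. Suppose either that $P$ is closed with geometry $Nil$, $H^2\times\mathbb R$ or $\widetilde{SL_2\mathbb R}$, or that $P$ has boundary and is neither $S^1\times D$ nor $T\times I$. Then every map of $P$ is isotopic to a fiber preserving one.* $\square$

For closed $P$ this is [Sc1, Theorem 3.9], together with the fact that homotopic maps of $P$ are isotopic [Wa, Sc2, BO]. For $P$ with boundary see [Ja, VI.18]. The twisted $I$-bundle over the Klein bottle is included because its two fibrations have different bases [WW, Lemma 1.1]. In all these cases the base has orbifold Euler characteristic $\chi\le0$.

**Theorem 3.2.** *Let $O$ be a compact 2-orbifold with only cone singularities and $\chi(O)\le0$. Every map of $O$ is isotopic to a map $\bar f$ that preserves a union of disjoint annuli, lying in the interior and missing the cone points, with the following property. Each complementary component $X$ has $\chi(X)\le0$, and if $\bar f(X)=X$ then $\bar f|_X$ is of one of two kinds.*

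*(1) It is a periodic isometry of a hyperbolic or Euclidean orbifold metric with geodesic boundary.*

*(2) It is pseudo-Anosov. That is, after each boundary circle is collapsed to a point, $X$ has a flat metric with finitely many singularities, whose angles are multiples of $\pi$. The angle $\pi$ occurs only at cone points of $O$ and at collapsed circles. In flat coordinates $\bar f$ has the form $(u,w)\mapsto(\pm\lambda u,\pm\lambda^{-1}w)$, with $\lambda>1$. Each boundary circle is recovered as the circle of directions at the corresponding point.* $\square$

This is Thurston's classification [Th2, FLP] for the underlying surface with the cone points marked; see [Wu] for nonorientable surfaces. A one-sided reducing curve is replaced by the boundary of its Möbius band. The condition $\chi(X)\le0$ says only that $X$ is not a disc with at most one marked point. The metric in (1) is pulled back from the quotient orbifold. For the unmarked torus, Klein bottle, annulus and Möbius band the statement is elementary, with Anosov maps counted under (2).

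Uniqueness of the fixed point in the next lemma is classical; compare [JG, Lemma 2.2].

**Lemma 3.3.** *Let $g$ be an orientation reversing lifting of a pseudo-Anosov map to the universal orbifold covering $\tilde X$. Then $g$ has at most one fixed point. At a fixed point there are coordinates $(t,y)$ satisfying the first two conditions of Definition 1.2(2).*

*Proof.* Collapse each boundary line of $\tilde X$ to a point. The result $\hat X$ is a simply connected Euclidean complex with finitely many shapes of cells. Each link is a line or a circle of length at least $2\pi$, because the angle at a cone point of order $n\ge2$ is multiplied by $n$. So $\hat X$ is CAT(0) [BH, II.5.4 and II.5.6]. Any two points are joined by a unique geodesic, and the geodesics are the broken lines whose angles are all at least $\pi$.

The map $g$ takes segments to segments and sectors of angle $\pi$ to sectors of angle $\pi$. It therefore takes geodesics to geodesics, and preserves the geodesic between any two fixed points. But it multiplies $\int|du|$ by $\lambda$ and $\int|dw|$ by $\lambda^{-1}$, so that geodesic is constant. Thus $g$ has at most one fixed point in $\hat X$. If this point is a collapsed line, then $g$ reverses the line and fixes exactly one point on it.

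At the fixed point, $g$ takes rays linearly to rays and reverses the circle, or line, of directions. It thus preserves exactly two rays at an interior point, and one at a boundary point, and it exchanges the two sides of their union. Take this union as the $t$-axis, using polar coordinates at a boundary point. By uniqueness, $h$ fixes only $0$. $\square$

**Proposition 3.4.** *Let $f$ be a fiber preserving map of a Seifert manifold $P$ over $X$, where $\chi(X)\le0$ and $\bar f$ is as in Theorem 3.2(1) or (2). Then $f$ is isotopic to a normal map that is straight on the boundary.*

*Proof.* Call an invariant fiber *positive* if $f$ preserves its orientation. This happens exactly when $\bar f$ preserves the local orientation at the fixed point below it. If $\bar f$ is the identity, first isotope it slightly to have finitely many fixed points; all invariant fibers are then positive. In the other cases there are only finitely many positive fibers as well. They lie over centers of rotation of an isometry, or over fixed points of a pseudo-Anosov map.

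On each positive fiber isotope $f$ to a nontrivial rotation. The isotopy extends to a nearby fibered neighborhood $(D\times\mathbb R)/\mathbb Z$, or half of one, by maps $(u,z)\mapsto(u,z+\rho(|u|)\delta(z))$ with $\delta$ periodic. This does not change $\bar f$, and now *no positive fiber contains a fixed point.*

On an invariant boundary torus, $A$ has determinant 1 and has the fiber as an eigenvector. So its eigenvalues are both $1$ or both $-1$. In the first case all invariant fibers in the torus are positive, and there is no fixed point. In the second case the liftings are decreasing, in coordinates with vertical fibers. Thus $f$ is straight on the boundary.

The universal covering of $P$ is $\tilde X\times\mathbb R$. Let $\tilde f(u,z)=(g(u),\zeta(u,z))$ be a lifting that has a fixed point. The fiber through that point is not positive. Hence $\tilde f$ reverses the $\mathbb R$ direction, and $g$ reverses the orientation of $\tilde X$. This has two consequences.

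(a) Over each point of $Fix(g)$ there is exactly one fixed point, and $Fix(\tilde f)$ projects homeomorphically onto $Fix(g)$.

(b) The map $g$ reverses every boundary line that it preserves, so it has a fixed point on that line. By (a), $Fix(\tilde f)$ meets every invariant boundary plane.

If $\bar f$ is pseudo-Anosov, Lemma 3.3 and (a) show that $Fix(\tilde f)$ is a single flip point, with $z$ along the fiber.

If $\bar f$ is an isometry, then $\tilde X$ is a convex subset of the hyperbolic or Euclidean plane, and $g$ is a reflection. Its mirror is connected and meets the boundary orthogonally. Let $t$ be the foot of the perpendicular to the mirror and $y$ the signed distance from it. Then $g(t,y)=(t,-y)$, and $Fix(\tilde f)$ is a graph $\{(t,0,z_0(t))\}$. The coordinates $t$ and $v=(y,z-z_0(t))$ show that its image in $P$ is level.

In both cases (N1) and (N2) hold. $\square$

A *hyperbolic piece* is a complete noncompact hyperbolic 3-manifold of finite volume, with disjoint open cusps of equal small volume deleted.

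**Theorem 3.5.** ([Mo, Pr, Wa]) *Every map of a hyperbolic piece is isotopic to an isometry, which has finite order.* $\square$

**Proposition 3.6.** *Every map $f$ of a hyperbolic piece $P$ is isotopic to a normal map that is straight on the boundary.*

*Proof.* We may take $f$ to be an isometry. If it is the identity, isotope it to be fixed point free, and we are done.

Otherwise $Fix(f)$ is a properly embedded 1-manifold. It is level, as one sees from the normal exponential map of an invariant metric that is a product near $\partial P$. On an invariant boundary torus $f$ is a Euclidean isometry other than the identity. If 1 is an eigenvalue, it is a translation and has no fixed point. So $f$ is straight on the boundary.

The universal covering of $P$ is $H^3$ with disjoint open horoballs deleted. A lifting with a fixed point is a rotation about a line $\ell$. Any of these horoballs that meets $\ell$ is invariant, and an invariant horoball is centered at an end of $\ell$. Hence the part of $\ell$ outside the horoballs is connected and meets every invariant horosphere. This is (N2). $\square$

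## §4. Maps in four of the geometries

**Theorem 4.1.** *Let $M$ be a closed 3-manifold.*

*(1) If $M$ is spherical [Mc] or hyperbolic [Mo, GMT], every map of $M$ is isotopic to an isometry.*

*(2) If $M$ is flat, every map of $M$ is isotopic to an affine map.*

*(3) Every map of $S^2\times S^1$ is isotopic to one of the form $(x,\theta)\mapsto(Q_\theta x,\pm\theta)$, where $Q$ is a loop in $O(3)$ [Gl].* $\square$

Part (2) is Bieberbach's theorem [Ch] combined with Theorem 2.1, since closed orientable flat 3-manifolds are Haken.

**Proposition 4.2.** *If $M$ is closed and has geometry $S^3$, $H^3$, $E^3$ or $S^2\times\mathbb R$, then every map $f$ of $M$ is isotopic to one with exactly $N(f)$ fixed points.*

*Proof.* CASE 1. *$M$ is spherical or hyperbolic.* Take $f$ to be an isometry. Either it is the identity, or $Fix(f)$ consists of closed geodesics. These are level by the normal exponential map, and Lemma 1.3(1) removes them. In both cases $f$ is isotopic to a fixed point free map.

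CASE 2. *$M$ is flat.* Take $f$ affine. A Nielsen class $C$ is the image of the fixed affine subspace $\tilde C$ of a lifting $x\mapsto Ax+b$. So it is a closed, connected, totally geodesic submanifold, of dimension $d$ say. If $d=0$, then $\det(\mathrm{Id}-A)\neq0$ and $C$ is a point of index $\pm1$. It suffices to remove $C$ when $d>0$.

The endomorphism $Df-\mathrm{Id}$ of $TM|_C$ is parallel and has kernel $TC$. Let $W$ be its image and $E=W^\perp$, a parallel subbundle of rank $d$. Both $TC\oplus W$ and $E\oplus W$ are isomorphic to $TM|_C$, so $w_1(E)=w_1(C)$.

If $d=1$, then $E$ is trivial. If $d>1$, the only obstruction to a nowhere zero section of $E$ is its Euler number, an integer which multiplies under finite coverings. This number is zero, because $M$ has finite holonomy and so $E$ becomes trivial on a finite covering of $C$. Thus $E$ has a nowhere zero section $\xi$.

Extend $\xi$ to a thin tubular neighborhood of $C$ by parallel translation along the normal segments. Let $\rho\ge0$ be a $C^1$-small function supported there and positive on $C$, and put $k(p)=\exp_p(\rho\,\xi)$. Near $C$, the equation $k(f(p))=p$ lifts to

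$$(A-\mathrm{Id})(x-c)+\rho\,\xi=0,\qquad c\in\tilde C,$$

with $\rho\,\xi$ evaluated at $f(p)$. The two terms are orthogonal, so both vanish. But the first vanishes only for $p\in C$, where the second does not. Hence passing to $k\circ f$ removes $C$.

CASE 3. *$M=S^2\times S^1$.* Use Theorem 4.1(3). If the sign is $+$, compose with a rotation of $S^1$. If it is $-$, then $\det Q_\theta=-1$, and we deform $Q$ so that $Q_0=Q_\pi=-\mathrm{Id}$. No fixed point remains in either case.

CASE 4. *$M=RP^3\#RP^3$,* the only other manifold with geometry $S^2\times\mathbb R$ [Sc1]. Both summands are irreducible, so the usual innermost disc argument shows that the summing sphere $S$ is unique up to isotopy. Assume then that $f(S)=S$. If $f$ exchanges the sides of $S$, isotope $f|_S$ to the antipodal map; then $f$ has no fixed point.

Otherwise make $f$ the identity near $S$. On each side it gives a diffeomorphism of $RP^3$ that is the identity on a ball, and this is isotopic to an isometry by Theorem 4.1(1). The orientation preserving isometries of $RP^3$ act simply transitively on oriented orthonormal frames. So the isotopy can be corrected by isometries to fix a frame at the center of the ball, up to Gram–Schmidt orthonormalization. It then ends at the identity, and by uniqueness of tubular neighborhoods it can be made stationary on the ball. Thus $f$ is isotopic to the identity of $M$, and hence to a fixed point free map. $\square$

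## §5. Proof of the theorem

**Theorem 5.1.** ([JS, Jo, Th1]) *A closed Haken manifold has a family of disjoint incompressible tori, preserved up to isotopy by every map, that cuts it into Seifert manifolds and hyperbolic pieces, unless it is itself Seifert or hyperbolic. In the latter cases it is geometric.* $\square$

**Theorem 5.2.** *Let $M$ be a closed orientable 3-manifold that is Haken or geometric. Every orientation preserving homeomorphism $f$ of $M$ is isotopic to a homeomorphism with exactly $N(f)$ fixed points.*

*Proof.* By Proposition 4.2 we may exclude the geometries $S^3$, $H^3$, $E^3$ and $S^2\times\mathbb R$. Sol manifolds are Haken. So either $M$ is a closed Seifert manifold as in Theorem 3.1, and we start with no tori, or Theorem 5.1 provides a nonempty family of tori.

STEP 1. *Making $f$ normal on each part.* Thicken the tori to disjoint copies of $T\times I$, called *necks*, and call the closures of the complementary components *pieces*. Isotope $f$ to preserve the union of the necks. An isotopy of $f$ on an invariant piece extends across collars in the adjacent necks, so the pieces can be treated independently.

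On each invariant Seifert piece other than $T\times I$, apply Theorems 3.1 and 3.2, and add the preimages of the annuli to the necks. The new pieces have bases with $\chi\le0$, so all the tori are still incompressible.

Now make $f$ normal, and straight on the boundary, on every invariant piece. Propositions 3.4 and 3.6 do this except on a piece $T\times I$ of the original decomposition. On such a piece, isotope $f$ to be affine on each invariant end, and fixed point free there if 1 is an eigenvalue; then apply Lemma 2.3.

If an end of a neck is invariant, so is the adjacent piece, and hence $f$ is straight on that end. Lemma 2.3 therefore makes $f$ normal on every invariant neck without changing it on the pieces. Pieces and necks that are not invariant contain no fixed point.

STEP 2. *Each Nielsen class is connected.* The universal covering of $M$ is a union of *blocks*, the universal coverings of the pieces and necks. They meet along planes in the pattern of a tree.

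Let a lifting $\tilde f$ fix points $p$ and $q$, and let $B_0\ni p,\,B_1,\dots,B_n\ni q$ be blocks forming an embedded path in the tree. A point lies in at most one block of each kind, and $\tilde f$ respects the two kinds. So $\tilde f$ preserves $B_0$ and $B_n$. It therefore preserves every $B_i$ and every plane $B_{i-1}\cap B_i$.

By (N2), the fixed point set in $B_0$ is connected and meets $B_0\cap B_1$. The fixed point set in $B_1$ is then nonempty, so it is connected and meets $B_1\cap B_2$. Continuing in this way, we join $p$ to $q$ within $Fix(\tilde f)$. Thus the Nielsen classes of $f$ are exactly the components of $Fix(f)$, and these are isolated.

STEP 3. *Reducing each class.* Consider a fixed point on a torus between a neck and a piece. On the side of the neck it is the end of a level arc, by Case 3 of Lemma 2.3. On the side of the piece it is the end of a level arc or a boundary flip point, by (N1). The tubes on the two sides abut, since their end discs lie in the torus.

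So each component of $Fix(f)$ is a flip point, a level circle, or a level arc ending at two boundary flip points of pieces. Apply Lemma 1.3 in disjoint neighborhoods of the components. Each class is removed or replaced by one point of index $\pm1$. These isotopies preserve the total index in each neighborhood, so the classes that survive are precisely those of nonzero index. The resulting homeomorphism has exactly $N(f)$ fixed points. $\square$
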